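\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\one}{\mathbf{1}}

\title{Tight Seed Length Bounds for Read-Once Branching Programs with Bounded Leakage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best generators for general read-once branching programs (ROBPs) rest on one principle: the state of a width-$w$ program holds at most $\log w$ bits of information about the seed. We determine, up to constant factors, what this principle can achieve. We consider length-$n$ probabilistic programs with any number of states, subject only to the condition that each layer has maximal leakage at most $\log w$.

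For $n\ge\log^2(w/\eps)$ we find the optimal seed lengths of $\eps$-pseudorandom generators (PRGs), of weighted PRGs (WPRGs), and, when $w\ge n$, of hitting set generators (HSGs) for these programs. For $\eps\ge1/\mathrm{poly}(nw)$ they equal the bounds proved for ordinary ROBPs by Armoni, by Cheng and Wu, and by Hoza and Zuckerman, respectively. The lower bounds hold for all generators, explicit or not, and for arbitrary real weights.

In particular, for $n=\log^3w$ and $\eps=1/w$, the optimal seed lengths of HSGs, WPRGs and PRGs are
\[
\Theta(\log w),\qquad \Theta(\log w\log\log\log w),\qquad \Theta(\log w\log\log w).
\]
The polynomial stretch of the Nisan--Zuckerman generator is optimal in this model. So is Nisan's seed length $O(\log^2n)$, even for constant-error WPRGs against programs that never hold three bits of information about their input.
\end{abstract}

\section{Introduction.}

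Read-once branching programs describe how small-space algorithms use their coins. Generators for them were long the main approach to $\mathbf{BPL}=\mathbf{L}$. A proof of this equality has now been announced \cite{Ope26}. It does not construct a generator, and finding explicit generators with optimal seed length remains a central open problem (see \cite{CDG26}).

\begin{definition}[ROBP]
A \emph{program} of length $n$ over an alphabet $\Sigma$ consists of finite sets $V_0,\dots,V_n$, a start distribution on $V_0$, a stochastic matrix from $V_{i-1}$ to $V_i$ for each $i$ and each symbol, and an output function $V_n\to[0,1]$. An input $x\in\Sigma^n$ defines a random path $v_0,\dots,v_n$, and $f(x)$ denotes the expected output. An \emph{ordinary ROBP of width $w$} is a deterministic program with Boolean output and $|V_i|\le w$.
\end{definition}

The internal coins of a program are not supplied by the generator. By themselves they add no power: a program with $w$ states per layer is an average of ordinary ROBPs of width $w$.

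\begin{definition}[PRG, WPRG, HSG]
Let $\mathcal F$ be a class of programs and let $G:\bits^d\to\Sigma^n$. We call $d$ the seed length.
\begin{itemize}
\item $G$ is an \emph{$\eps$-WPRG} with weights $\omega:\bits^d\to\mathbb R$ if $|\E_z[\omega(z)f(G(z))]-\E f|\le\eps$ for all $f\in\mathcal F$.
\item $G$ is an \emph{$\eps$-PRG} if this holds with $\omega\equiv1$.
\item $G$ is an \emph{$\eps$-HSG} if every $f\in\mathcal F$ with $\E f\ge\eps$ has $f(G(z))>0$ for some $z$.
\end{itemize}
\end{definition}

Nisan \cite{Nis92} gave a PRG for ordinary ROBPs with seed length $O(\log n\log(nw/\eps))$; see also \cite{INW94}. Nisan and Zuckerman \cite{NZ96} reached seed length $O(\log w)$ for $n=\mathrm{poly}\log w$ and moderate error, and Armoni \cite{Arm98} interpolated between the two. Hoza and Zuckerman \cite{HZ20} showed that hitting sets need only an additive $O(\log(1/\eps))$ beyond Armoni's constant-error bound. WPRGs were introduced by Braverman, Cohen and Garg \cite{BCG20} and improved in \cite{CDRST21,PV21,Hoz21}, among other works. Cheng and Wu \cite{CW26} brought them to within an additive $O(\log w\log\log\log w)$ of the hitting set bound. A term of this form persists in the later construction of \cite{CCDKT26}.

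Three questions stand out.
\begin{enumerate}
\item Can seed length $\log^2n$ be beaten?
\item Can seed length $O(\log w)$ be reached for superpolylogarithmic $n$? Raz and Reingold \cite{RR99} pursued this direction using estimates of the state probabilities.
\item For polylogarithmic $n$ and error $1/w$, can PRGs or WPRGs have seed length $O(\log w)$, as HSGs do?
\end{enumerate}
We show that all three answers are negative if the only thing one uses about a program is a bound on the information in its state.

\subsection{Leakage width.}

\begin{definition}[Leakage width]
The \emph{leakage width} of a program is
\[
\max_{0\le i\le n}\ \sum_{v\in V_i}\ \max_{x\in\Sigma^i}\Pr[v_i=v\mid x].
\]
We write $\cL_{(n,m,w)}$ for the programs of length $n$ over $\bits^m$ with leakage width at most $w$.
\end{definition}

The logarithm of the sum is the \emph{maximal leakage}, or min-entropy capacity, of the channel from the input to $v_i$ \cite{Smi09,IWK20}. Leakage width $w$ says that, under every input distribution, seeing the current state multiplies the best probability of guessing the input by at most $w$. This is the hypothesis needed to recycle a seed with an extractor. For a deterministic program, the leakage width is the largest number of reachable states in a layer. So it extends the usual notion of width.

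\subsection{Tight bounds for PRGs, WPRGs and HSGs.}

Logarithms are to base $2$. Put $s=\log(nw/\eps)$ and $\ell=\log(n/\eps)$, and define
\[
\Lambda_P=\frac{s\log n}{\log(2+s/\ell)},\qquad
\Lambda_H=\frac{s\log n}{\log(2+s/\log n)},\qquad
\Lambda_W=\Lambda_H+s\log\frac{\log(2+s)}{\log(2+s/\ell)}.
\]

\begin{theorem}\label{thm:main}
There is a constant $n_0$ such that the following holds for all $w\ge5$, $0<\eps\le1/4$ and $n\ge\max\{n_0,\log^2(w/\eps)\}$. The minimum seed length for $\cL_{(n,1,w)}$ is
\begin{enumerate}
\item $\Theta(\Lambda_P)$ for $\eps$-PRGs;
\item $\Theta(\Lambda_W)$ for $\eps$-WPRGs;
\item $\Theta(\Lambda_H)$ for $\eps$-HSGs, provided $w\ge n$.
\end{enumerate}
The implied constants are absolute. The upper bounds are attained by generators computable in time $\mathrm{poly}(n)$.
\end{theorem}

Table~\ref{tab:main} compares this with the bounds known for ordinary ROBPs.

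\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c}
Type&Seed length for ordinary ROBPs, up to constants&Reference&Optimum for $\cL_{(n,1,w)}$\\\hline
PRG&$\frac{\log n\log(nw/\eps)}{\max\{1,\log\log w-\log\log(n/\eps)\}}$&\cite{Arm98,GUV09}&the same\\
HSG&$H:=\frac{\log n\log(nw)}{\max\{1,\log\log w-\log\log n\}}+\log\frac1\eps$&\cite{HZ20}&the same\\
WPRG&$H+\log w\cdot\log\frac{\log\log w}{\log\max\{2,\,\log w/\log(n/\eps)\}}$&\cite{CW26}&the same
\end{tabular}
\caption{Seed lengths for $\log^2(w/\eps)\le n\le w$ and $\eps\ge1/\mathrm{poly}(w)$.}
\label{tab:main}
\end{table}

We do not improve any generator for ordinary ROBPs, and our lower bounds do not apply to them. Indeed, ordinary ROBPs have non-explicit PRGs with seed length $O(s)$. Our hard programs have a very large number of states. The theorem says that any improvement of Table~\ref{tab:main} must use a property of width that leakage width lacks. Such properties can help. When $\eps$ is superpolynomially small, the known HSGs and WPRGs for ordinary ROBPs can beat $\Lambda_H$, and their analyses use that a program has small width when started from \emph{any} state.

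\subsection{Short-wide programs.}

Theorem~\ref{thm:main} answers the second and third questions in this model.

\begin{corollary}\label{cor:short}
For programs of leakage width $w$, the following hold as $w\to\infty$.
\begin{enumerate}
\item A $\frac14$-HSG with seed length $O(\log w)$ exists if and only if $n\le\mathrm{poly}\log w$.
\item For $n=\lceil\log^3w\rceil$ and $\eps=1/w$, the optimal seed length is $\Theta(\log w)$ for HSGs, $\Theta(\log w\log\log\log w)$ for WPRGs, and $\Theta(\log w\log\log w)$ for PRGs.
\end{enumerate}
\end{corollary}

In the first item, lengths outside the range of Theorem~\ref{thm:main} are handled by truncating the output. The second item separates the three kinds of generators on a single class. It also shows that the triple logarithm of Cheng and Wu, which looks like a by-product of their recursion, is the correct answer for this class.

\subsection{Programs with constant leakage.}

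\begin{theorem}\label{thm:const}
Every $\frac12$-WPRG for $\cL_{(n,1,5)}$ has seed length $\Omega(\log^2n)$.
\end{theorem}

The closest earlier result is due to Hoza, Pyne and Vadhan \cite{HPV21}. They proved that PRGs for unbounded-width permutation programs with one accept state need seed length $\widetilde\Omega(\log n\log(1/\eps))$. We borrow from them the idea of testing a matching between two blocks to force the entropy of a generator to grow from one scale to the next. Their bound approaches $\log^2n$ only for very small error, and it fails for WPRGs \cite{PV21}. Other lower bounds concern particular constructions, such as the INW generator \cite{BV10,HPV24} and sums of its copies \cite{HL25}.

\subsection{Technical Overview}

\paragraph{A test that leaks little.}
Suppose we want to check whether two consecutive long blocks $a,b$ form an edge of a given matching. Start with a random table and remember its entry at position $0$. Translate the table by $a$, rearrange it along the matching, and translate it by $b$. The remembered entry returns to position $0$ exactly when $(a,b)$ is an edge. The table is uniformly distributed throughout, so only the remembered value contributes to the leakage. We strengthen this test by letting a short hash of an earlier block select the matching.

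\paragraph{Lower bounds for HSGs and PRGs.}
Cut the output recursively into $\rho$ pieces, and let $\sigma=\Theta(\log w)$. If the seed has at most $\sigma$ bits per level, then some node is determined by each of its children up to $\sigma$ bits. Some two adjacent children are then determined by their left siblings up to $4\sigma/\rho$ bits. A hash of the left siblings makes this pair into a matching, after guessing those $4\sigma/\rho$ bits. Against an HSG we can afford to guess $\Theta(\log n)$ bits by repeating the test. Against a PRG we can afford $\Theta(\log(1/\eps))$ bits. These two choices of $\rho$ give $\Lambda_H$ and $\Lambda_P$.

\paragraph{Lower bound for WPRGs.}
A WPRG must also fool signed combinations of programs. We express the event that \emph{no} node looks as above exactly as such a combination. Each node of fan-out $\rho$ multiplies the total size of the coefficients by about $2^{4\sigma/\rho}$. The product stays below $1/\eps$ if each fan-out is much larger than the number of nodes at its level. So the fan-outs grow doubly exponentially, and there is room for $\Theta(\log\log\log w)$ levels. Running the tests of nested nodes together would add up their leakage. We avoid this by absorbing the inner tests into the set checked by the outer test.

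\paragraph{Upper bounds.}
We adapt the constructions of \cite{NZ96,Arm98,HZ20,CW26}. The usual matrix-norm analysis of error reduction is unavailable, because a program started from a single state may have enormous leakage. We replace it by a bound on the probability of reaching a state where the error is large.

\section{Preliminaries.}

\subsection{Some notations and basic facts.}

For a string $x$ and an interval $I$, let $x_I$ be the restriction of $x$ to $I$. The \emph{mass} of a linear combination is the sum of the absolute values of its coefficients. Throughout, $n$ exceeds a sufficiently large absolute constant.

The following operations do not increase leakage width: truncating a program, appending idle layers, changing its output function, and replacing consecutive blocks of the input by fixed functions of one new symbol each.

\begin{lemma}\label{lem:basic}
Let $f$ have leakage width at most $w$.
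\begin{enumerate}
\item For $0<\theta\le1$, the function $\theta f$ is computed with leakage width at most $\theta w+1$.
\item Suppose $\Pr[v_i\in E\mid x]\ge\eta$ for a set $E\subseteq V_i$ and a prefix $x$. Start the program at layer $i$, from the distribution of $v_i$ given $x$ and $v_i\in E$. The resulting program has leakage width at most $w/\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, start in a rejecting sink with probability $1-\theta$. For the second, the new program reaches $v\in V_j$ on input $y$ with probability at most $\Pr[v_j=v\mid xy]/\eta$.
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $F$ be a linear combination of programs in $\mathcal F$ with mass $\mu$. If $F$ vanishes on every output of an $\eps$-WPRG for $\mathcal F$, then $|\E F|\le\eps\mu$.
\end{lemma}
\begin{proof}
By linearity the weighted estimate of $\E F$ has error at most $\eps\mu$. The estimate is $0$.
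\end{proof}

\subsection{Weighted pseudorandom reductions.}

We use the language of \cite{CW26}. A \emph{$(d,K,\delta)$-reduction} from $\mathcal F$ to $\mathcal F'$ is a family of maps $R_z$ and weights $\omega_z\in[-K,K]$, indexed by $z\in\bits^d$, such that every $f\in\mathcal F$ satisfies
\[
f\circ R_z\in\mathcal F'\ \text{ for all }z,\qquad
\bigl|\E f-\E_z[\omega_z\,\E(f\circ R_z)]\bigr|\le\delta .
\]
By the triangle inequality, a $(d_1,K_1,\delta_1)$-reduction followed by a $(d_2,K_2,\delta_2)$-reduction is a $(d_1+d_2,K_1K_2,\delta_1+K_1\delta_2)$-reduction. The same rule applies when the second step is a generator.

\begin{theorem}[\cite{GUV09}]\label{thm:guv}
For all $N\ge2m$ and $0<\delta<1$ there is a polynomial-time computable map $\Ext:\bits^N\times\bits^d\to\bits^m$, with $d=O(\log(N/\delta))$, such that $\Ext(X,U_d)$ is within statistical distance $\delta$ of uniform whenever $X$ has min-entropy at least $2m$.
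\end{theorem}

\section{Matching tests.}

\subsection{Testing a keyed matching.}

A \emph{window} is a triple $(P,A,B)$ of consecutive nonempty intervals with $|A|=|B|$. We write a string on the window as $(p,a,b)$. A set of such strings is also viewed as a set of $n$-bit strings, by ignoring the other positions.

\begin{definition}[Keyed matching]
Take a linear map $M:\mathbb F_2^P\to\mathbb F_2^u$ and, for each $\kappa\in\mathbb F_2^u$, a partial matching $\Gamma_\kappa\subseteq\bits^A\times\bits^B$. The set
$\Gamma=\{(p,a,b):(a,b)\in\Gamma_{Mp}\}$ is a \emph{keyed matching} with key length $u$.
\end{definition}

A uniform string lies in $\Gamma$ with probability at most $2^{-|B|}$.

\begin{lemma}\label{lem:test}
For every keyed matching $\Gamma$ with key length $u$ and every integer $q\ge2$, there is a program of leakage width at most $2^uq$ that accepts with probability $1$ on $\Gamma$ and with probability exactly $1/q$ elsewhere.
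\end{lemma}
\begin{proof}
Let $k=|A|$. The state is a triple $(\kappa,T,v)$, where $\kappa\in\mathbb F_2^u$, $T:\bits^k\to[q]$ and $v\in[q]$. On entering the window, choose $T$ uniformly and set $v=T(0)$. The value $v$ never changes. Then proceed as follows.
\begin{enumerate}
\item While reading $p$, accumulate $\kappa=Mp$.
\item On reading the bit $a_i$, replace $T(\cdot)$ by $T(\cdot\oplus a_ie_i)$. After this stage $T(a)=v$.
\item Replace $T$ by a table $T'$ with $T'(b')=T(a')$ for each $(a',b')\in\Gamma_\kappa$. Fill the other entries of $T'$ with fresh uniform values.
\item On reading the bit $b_i$, translate the table by $b_ie_i$. At the end, accept if the entry at $0$ equals $v$.
\end{enumerate}
Operations that read no input are merged into an adjacent transition.

The final entry at $0$ is $T'(b)$. If $(a,b)\in\Gamma_\kappa$, it equals $v$. Otherwise it is a fresh value or is $T(a')$ for some $a'\ne a$, so it is uniform and independent of $v$.

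For each fixed input, the table is uniformly distributed at all times, because each operation copies distinct entries or adds fresh ones. So every state has probability at most $q^{-2^k}$. There are $2^u\cdot q^{2^k}\cdot q$ states, which gives the bound.
\end{proof}

We call this program the \emph{$q$-ary test} for $\Gamma$. Tests on disjoint windows can be run one after another, moving to a rejecting sink when a test gives an unwanted answer. The resulting program has leakage width at most $2^uq+1$.

\subsection{Every output of a short generator is exposed.}

Fix a nonempty set $\Omega\subseteq\bits^n$, which will be the set of outputs of a generator. For any string $y$, define
\[
h(y_I)=\log\frac{|\Omega|}{|\{x\in\Omega:x_I=y_I\}|}\in[0,\infty].
\]
This quantity does not decrease when $I$ grows. It is at most $\log|\Omega|$ whenever it is finite.

Let $\sigma$ be a positive integer and let $c>0$. A window \emph{$(\sigma,c)$-exposes} a string $(p,a,b)$ if $h(pab)$ is finite and
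\[
h(pab)\le h(a)+\sigma,\qquad h(pab)\le h(b)+\sigma,\qquad h(pab)\le h(p)+c.
\]
A set of triples is \emph{$(\sigma,c)$-sparse} if at most $2^\sigma$ of them share a given $a$, at most $2^\sigma$ share a given $b$, and at most $2^c$ share a given $p$.

The triples exposed by a window form a $(\sigma,c)$-sparse set of size at most $|\Omega|$. Indeed, each exposed triple containing $a$ accounts for at least a $2^{-\sigma}$ fraction of $\{x\in\Omega:x_A=a\}$, and likewise for $b$ and $p$.

An \emph{interval tree} with fan-outs $\rho_0,\dots,\rho_{J-1}\ge3$ has an interval as its root, and splits every node at depth $i<J$ into $\rho_i$ consecutive children of equal length. For $1\le j\le\rho_i-2$, the \emph{$j$-th window} of such a node takes $P$ to be its first $j$ children and $A,B$ to be the next two. The tree has fewer windows than leaves.

\begin{lemma}\label{lem:expose}
Suppose $J\ge1$ and $|\Omega|\le2^{J\sigma}$. For every $x\in\Omega$ there are a depth $i<J$ and a window at depth $i$ that $(\sigma,4\sigma/\rho_i)$-exposes $x$.
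\end{lemma}
\begin{proof}
Start at the root. From a node $I$, move to a child $I'$ with $h(x_{I'})<h(x_I)-\sigma$ if there is one. All these values lie in $[0,J\sigma]$, so fewer than $J$ moves are made. We stop at a node $I$, of fan-out $\rho$, whose children all satisfy $h(x_{I'})\ge h(x_I)-\sigma$. Thus every window of $I$ satisfies the first two inequalities for exposure.

Let $h_j$ be the value of $h$ on the union of the first $j$ children. Then $h_1\le\dots\le h_\rho\le h_1+\sigma$. There are $\lfloor(\rho-1)/2\rfloor\ge\rho/4$ differences $h_{j+2}-h_j$ with $j$ odd, and they sum to at most $\sigma$. One of them is at most $4\sigma/\rho$.
\end{proof}

\begin{lemma}\label{lem:catch}
Given $\sigma$ and $c$, put
\begin{equation}\label{eq:rho}
\rho=\lceil4\sigma/c\rceil+2,\qquad J=\left\lfloor\frac{\log n}{10\log\rho}\right\rfloor .
\end{equation}
Suppose $J\ge1$ and $|\Omega|\le2^{J\sigma}$, and let $I$ be an interval with $|I|\ge n^{0.1}$. There is a random keyed matching $\Gamma$ inside $I$, with key length $\sigma+2$ and $|B|\ge\lfloor|I|/n^{0.1}\rfloor$, such that
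\[
\Pr[x\in\Gamma]\ge n^{-0.1}2^{-c-1}\qquad\text{for every }x\in\Omega .
\]
The key length can be reduced to $0$ at the cost of a factor $2^{-\sigma-2}$ in this probability.
\end{lemma}
\begin{proof}
Place in $I$ a tree of depth $J$ and fan-out $\rho$ whose leaves have length $\lfloor|I|/n^{0.1}\rfloor$. It has at most $n^{0.1}$ leaves. Choose one of its windows uniformly, and let $C$ be the set of triples it $(\sigma,c)$-exposes. By Lemma~\ref{lem:expose}, each $x\in\Omega$ lies in $C$ with probability at least $n^{-0.1}$.

For each $p$ occurring in $C$, select uniformly one triple of $C$ that contains it. Independently choose a uniform linear map $M$ with $\sigma+2$ output bits. Keep a selected triple $(p,a,b)$ unless some $(p',a',b')\in C$ has $p'\ne p$, $Mp'=Mp$, and either $a'=a$ or $b'=b$.

A given triple of $C$ is selected with probability at least $2^{-c}$. It is then discarded with probability at most $2\cdot2^\sigma\cdot2^{-\sigma-2}=1/2$. The pairs $(a,b)$ of the kept triples with $Mp=\kappa$ form a partial matching $\Gamma_\kappa$. This defines $\Gamma$, which contains all kept triples.

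For the last statement, choose $\kappa$ uniformly and use $\Gamma_\kappa$ for every $p$.
\end{proof}

\section{Lower bounds from random tests.}\label{sec:random}

We first reduce the lower bounds of Theorem~\ref{thm:main} to the case $\eps\ge1/w$. By Lemma~\ref{lem:basic}(1), an $\eps$-generator of any of the three kinds for leakage width $w$ is a $\sqrt\eps$-generator of the same kind for leakage width $(w-1)/\sqrt\eps\ge w$. This substitution changes $s$ and $\ell$ by constant factors. Since $\Lambda_H\ge s$, it also changes $\Lambda_P,\Lambda_H,\Lambda_W$ by constant factors. So in this section and the next we assume
\[
w\ge5,\qquad 1/w\le\eps\le1/2,\qquad \log w\le\sqrt n .
\]
Let $d$ be the seed length of the generator and $\Omega$ its set of outputs, so $|\Omega|\le2^d$.

If $w<n$, then $s=\Theta(\log n)$ and $\Lambda_P,\Lambda_W=O(\log^2n)$. Theorem~\ref{thm:const} covers this case. If $w\ge n$, then $\log w\le s\le3\log w$.

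\subsection{HSGs and PRGs for wide programs.}

Let $w\ge n$ and $\sigma=\lfloor(\log w)/4\rfloor$. For all three kinds of generators,
\begin{equation}\label{eq:trivial}
d>\sigma .
\end{equation}
Otherwise the prefix tree of $\Omega$ gives an ordinary ROBP of width at most $2^\sigma+1\le w$ that rejects exactly $\Omega$, and its mean exceeds $1/2$.

\begin{lemma}\label{lem:hsglower}
If $w\ge n$, every $\eps$-HSG, $\eps$-WPRG or $\eps$-PRG for $\cL_{(n,1,w)}$ has $d=\Omega(\Lambda_H)$.
\end{lemma}
\begin{proof}
Take $c=0.1\log n$ and define $\rho,J$ by \eqref{eq:rho}. We show that $d>J\sigma$. Together with \eqref{eq:trivial} this gives
\begin{equation}\label{eq:conclude}
d>\frac{(J+1)\sigma}{2}\ge\frac{\sigma\log n}{20\log\rho},
\end{equation}
which is $\Omega(\Lambda_H)$.

Suppose $d\le J\sigma$. Then $J\ge1$, so $\rho\le n^{0.1}$ and $d\le n^{0.1}\log^2n$. Take $t=\lfloor\sqrt n\rfloor$ disjoint intervals of length $t$. In each one, draw an independent keyed matching from Lemma~\ref{lem:catch}. A given $x\in\Omega$ avoids all of them with probability at most $\exp(-tn^{-0.2}/2)<2^{-d}$. So we can fix the keyed matchings so that their union contains $\Omega$.

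Run their $8t$-ary tests in order, and accept if and only if every test rejects. The leakage width is at most $2^{\sigma+2}\cdot8t+1\le32w^{3/4}+1\le w$. The program vanishes on $\Omega$. On a uniform input it rejects with probability at most $t\bigl(1/(8t)+2^{-n^{1/3}}\bigr)\le1/4$. This contradicts each of the three definitions.
\end{proof}

\begin{lemma}\label{lem:prglower}
If $w\ge n$, every $\eps$-PRG for $\cL_{(n,1,w)}$ has $d=\Omega(\Lambda_P)$.
\end{lemma}
\begin{proof}
If $\eps>n^{-2}$, then $\Lambda_P=O(\Lambda_H)$ and Lemma~\ref{lem:hsglower} applies. Otherwise take $c=\frac14\log(1/\eps)=\Theta(\ell)$ and define $\rho,J$ by \eqref{eq:rho}. By \eqref{eq:conclude} it suffices to show $d>J\sigma$.

Suppose $d\le J\sigma$. Apply Lemma~\ref{lem:catch} with $I=[n]$ and average over the seed. Some fixed $\Gamma$ then contains the generator's output with probability at least
\[
n^{-0.1}\eps^{1/4}/2\ge\eps^{0.3}/2>4\eps .
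\]
Its uniform measure is at most $2^{-\lfloor n^{0.9}\rfloor}\le\eps$. The binary test for $\Gamma$ computes $(1+\one_\Gamma)/2$ and has leakage width at most $w$. It distinguishes with advantage more than $3\eps/2$, a contradiction.
\end{proof}

\subsection{Constant leakage.}

With constant leakage we cannot make the tests reliable one at a time. We count their answers instead, and hide the counter behind a random initial value.

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Take $\sigma=\lfloor(\log n)/40\rfloor$ and $c=0.1\log n$. Then \eqref{eq:rho} gives $\rho=3$ and $J\sigma=\Theta(\log^2n)$. Suppose $d\le J\sigma$.

In each of $t=\lfloor\sqrt n\rfloor$ disjoint intervals of length $t$, draw an independent matching with key length $0$ from Lemma~\ref{lem:catch}. Each contains a given $x\in\Omega$ with probability at least $n^{-0.225}/8$. By the Chernoff bound and a union bound, we can fix them so that every $x\in\Omega$ lies in at least $n^{0.27}$ of them.

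Let $\Delta=\lceil3\sqrt t\rceil$. The program $f$ starts a counter at a uniform integer in $[-\Delta,\Delta]$ and runs the $t$ binary tests. It adds $1$ when a test accepts and subtracts $1$ otherwise. If the counter ever leaves $[-2\Delta,2\Delta]$, it moves to a rejecting sink. If not, it accepts.

For a fixed input, the initial value of the counter is independent of all the tests. So each counter value has probability at most $1/(2\Delta+1)$, even given the state of the current test. Hence the leakage width is at most
\[
2\cdot\frac{4\Delta+1}{2\Delta+1}+1<5 .
\]

For a fixed input the $t$ steps are independent. A step is $+1$ if the input lies in the corresponding matching, and is a fair sign otherwise. A uniform input lies in no matching with probability $1-o(1)$. In that case Kolmogorov's inequality shows that some partial sum exceeds $\Delta$ in absolute value with probability at most $t/\Delta^2\le1/9$. So $\E f\ge0.88$.

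For $x\in\Omega$ the sum of the steps has mean at least $n^{0.27}$, while acceptance requires it to be at most $3\Delta\le n^{0.27}/2$. Hoeffding's inequality gives $f(x)\le\exp(-n^{0.04}/8)\le2^{-d}/10$.

The indicator $\one_x$ of a single string is an ordinary ROBP of width $2$. The combination
\[
F=f-\sum_{x\in\Omega}f(x)\one_x
\]
vanishes on $\Omega$, has mass at most $1.1$, and has mean at least $0.78$. This contradicts Lemma~\ref{lem:vanish}.
\end{proof}

\section{Lower bound for WPRGs.}

This section proves the following lemma. Together with Section~\ref{sec:random}, it completes the lower bounds of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:wprglower}
Let $w\ge n$ and $X=\log\frac{\log(2+s)}{\log(2+s/\ell)}$. Every $\eps$-WPRG for $\cL_{(n,1,w)}$ has $d=\Omega(sX)$.
\end{lemma}

Again let $\sigma=\lfloor(\log w)/4\rfloor$. A \emph{chain} is a product of functions $(1+\one_\Gamma)/2$, where the $\Gamma$ are keyed matchings with key length $2\sigma$ on disjoint windows. The empty product is allowed. By Lemma~\ref{lem:test}, a chain has leakage width at most $2^{2\sigma+1}+1\le w$. A product of chains on disjoint intervals is a chain.

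\subsection{Exact expansion of a sparse set.}

\begin{lemma}\label{lem:exact}
Let $C$ be a $(\sigma,c)$-sparse set on a window, with $|C|\le2^{J\sigma}$. Then $\one_C$ is a linear combination of chains on that window with mass at most $2^{c+J+6}$.
\end{lemma}
\begin{proof}
Let $u=2\sigma$. Choose a uniform linear map $M:\mathbb F_2^P\to\mathbb F_2^u$ and a uniform $\xi\in\mathbb F_2^u$. Define
\[
Q_{M,\xi}(p,a,b)=|\{p':(p',a,b)\in C,\ Mp'=Mp+\xi\}| .
\]
Each $p'\ne p$ with $(p',a,b)\in C$ contributes $2^{-u}$ to both $\E_MQ_{M,0}$ and $\E_{M,\xi}Q_{M,\xi}$. The term $p'=p$, if present, contributes $1$ and $2^{-u}$ respectively. Therefore
\begin{equation}\label{eq:exact}
(1-2^{-u})\one_C=\E_MQ_{M,0}-\E_{M,\xi}Q_{M,\xi}.
\end{equation}

For each $\kappa$, form a bipartite multigraph with one edge $(a,b)$ for every $(p',a,b)\in C$ with $Mp'=\kappa$. Let $D(M)$ be the largest degree in these multigraphs. By K\H{o}nig's edge-colouring theorem, each of them splits into $D(M)$ partial matchings. Hence every $Q_{M,\xi}$ is a sum of $D(M)$ indicators of keyed matchings.

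We next bound $\E D(M)$. There are at most $2|C|$ vertices, and each occurs in $C$ with at most $2^\sigma$ strings $p'$. Let $k=J+3$. If more than $2^{k-1}$ of the strings at one vertex have the same image under $M$, then they include $k+1$ affinely independent strings. Any fixed $k+1$ affinely independent strings have equal images with probability $2^{-uk}$. So this happens at some vertex with probability at most
\[
2^{J\sigma+1}\cdot2^{\sigma(k+1)}\cdot2^{-2\sigma k}=2^{1-2\sigma}\le2^{-\sigma}.
\]
When it does not happen, $D(M)\le2^{k-1+c}$, since each $p'$ lies in at most $2^c$ triples. In all cases $D(M)\le2^\sigma$. Thus $\E D(M)\le2^{k-1+c}+1\le2^{c+J+3}$.

By \eqref{eq:exact}, $\one_C$ is a combination of indicators $\one_\Gamma$ with mass at most $\frac83\E D(M)$. Finally, $\one_\Gamma=2\cdot\frac{1+\one_\Gamma}2-1$ is a combination of chains with mass $3$.
\end{proof}

\subsection{Combining the windows of a tree.}

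\begin{lemma}\label{lem:tree}
Suppose $|\Omega|\le2^{J\sigma}$. Take an interval tree of depth $J$ with $\nu_i$ nodes at depth $i$, and put $c_i=4\sigma/\rho_i$. Let $Z(y)=1$ if for every $i$ no window at depth $i$ $(\sigma,c_i)$-exposes $y$, and let $Z(y)=0$ otherwise. Then $Z$ is a linear combination of chains with mass at most
\[
\prod_{i<J}\bigl(1+\rho_i2^{c_i+J+6}\bigr)^{\nu_i}.
\]
\end{lemma}
\begin{proof}
For a node $I$, define $Z_I$ in the same way, using only the windows of $I$ and its descendants. It depends only on $y_I$, and it equals $1$ if $I$ is a leaf.

Let $I$ have depth $i<J$ and children $I_1,\dots,I_\rho$. Let $C_j$ be the set of strings on $I_1\cup\dots\cup I_{j+2}$ such that
\begin{itemize}
\item the $j$-th window of $I$ exposes the string, and no earlier window of $I$ does;
\item $Z_{I_1}=\dots=Z_{I_{j+2}}=1$.
\end{itemize}
Both conditions depend only on the first $j+2$ children, so $C_j$ is well defined. Splitting according to the first window of $I$ that exposes the input gives
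\begin{equation}\label{eq:first}
Z_I=\prod_{r=1}^{\rho}Z_{I_r}-\sum_{j=1}^{\rho-2}\one_{C_j}\prod_{r=j+3}^{\rho}Z_{I_r}.
\end{equation}

Each $C_j$ is a subset of the triples exposed by one window. So it is $(\sigma,c_i)$-sparse and has size at most $|\Omega|$, and Lemma~\ref{lem:exact} applies to it. In every product in \eqref{eq:first}, the factors depend on disjoint intervals. Suppose inductively that $Z_{I_r}$ is a combination of chains inside $I_r$ with mass at most $\mu_r$, where $\mu_r\ge1$. Then $Z_I$ is a combination of chains inside $I$ with mass at most $(1+\rho\,2^{c_i+J+6})\prod_r\mu_r$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wprglower}]
If $X$ is below a large absolute constant, use \eqref{eq:trivial}. If $\log n\ge\sqrt s$, use Lemma~\ref{lem:hsglower}, since then $\Lambda_H\ge s^{3/2}/\log(2+s)=\Omega(sX)$.

So assume that $X$ is large and $\log n<\sqrt s$. The first assumption gives $\ell\ge s^{0.9}$. The second then gives $L:=\log(1/\eps)\ge\ell/2$. Set
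\[
R=\lceil16(2+s/\ell)\rceil,\qquad \rho_i=R^{3^i},\qquad J=\max\{j:R^{3^j}\le s\}.
\]
Since $\log R=\Theta(\log(2+s/\ell))$, we have $J=\Theta(X)$ and $J\ge1$. It suffices to rule out $d\le J\sigma$, so suppose this holds.

A tree with these fan-outs has $\nu_i=R^{(3^i-1)/2}$ nodes at depth $i$. It has at most $\sqrt s$ leaves, and fewer internal nodes. Since $n\ge\log^2w\ge s^2/9$, we can place it in $[n]$ with leaves of length at least $s^{3/2}/10$. Let $Z$ be the function of Lemma~\ref{lem:tree}.

By Lemma~\ref{lem:expose}, $Z$ vanishes on $\Omega$. A window exposes a string only if the string agrees there with a member of $\Omega$. As $d\le s\log s$, this gives
\[
\E Z\ge1-\sqrt s\cdot2^{d-s^{3/2}/10}\ge1/2 .
\]
The logarithm of the mass in Lemma~\ref{lem:tree} is at most $\sum_{i<J}\nu_i(c_i+\log\rho_i+J+7)$. Here
\[
\sum_{i<J}\nu_ic_i=4\sigma\sum_{i<J}R^{-(3^i+1)/2}\le\frac{8\sigma}R\le\frac{2s}R\le\frac\ell8\le\frac L4 .
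\]
The other terms sum to $O(\sqrt s\log s)\le L/4$. So the mass is at most $2^{L/2}$. Lemma~\ref{lem:vanish} now gives $1/2\le\eps2^{L/2}=2^{-L/2}$, a contradiction.
\end{proof}

\section{Generators for programs with bounded leakage.}

We now prove the upper bounds of Theorem~\ref{thm:main} under its original hypotheses, which imply $s\le2\sqrt n$. Each generator is a composition of the extractors of Theorem~\ref{thm:guv} with simple index operations, and so runs in polynomial time.

\subsection{Alphabet reduction and the PRG.}

The argument of Nisan and Zuckerman \cite{NZ96} needs only a bound on leakage.

\begin{lemma}\label{lem:step}
Let $\Ext$ be as in Theorem~\ref{thm:guv}, and let $z$ be uniform in $\bits^N$. Run a program of leakage width at most $w$ up to layer $i$, on a random input that may depend on $z$. For any functions $g_v:\bits^m\to[0,1]$, $v\in V_i$,
\[
\Pr\bigl[\,|\E_yg_{v_i}(\Ext(z,y))-\E g_{v_i}|>\delta\,\bigr]\le w\,2^{2m+1-N}.
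\]
\end{lemma}
\begin{proof}
Fix $v$. Fewer than $2^{2m}$ values of $z$ give a deviation above $\delta$ in a given direction. Otherwise the uniform distribution on them would violate Theorem~\ref{thm:guv}. Also $\Pr[v_i=v\mid z]\le\max_x\Pr[v_i=v\mid x]$. Sum over $v$.
\end{proof}

\begin{lemma}[Alphabet reduction]\label{lem:alphabet}
Let $N=2m+1+\lceil\log(2rw/\delta)\rceil$. There is an $(N,1,\delta)$-reduction, with all weights equal to $1$, from $\cL_{(r,m,w)}$ to $\cL_{(r,O(\log(Nr/\delta)),w)}$.
\end{lemma}
\begin{proof}
Use an extractor with error $\delta/(2r)$, and set $R_z(y_1,\dots,y_r)=(\Ext(z,y_1),\dots,\Ext(z,y_r))$. Let the $i$-th hybrid have $i$ extracted symbols followed by uniform symbols. For $v\in V_i$, let $g_v(a)$ be the expected output from $v$ on the symbol $a$ followed by uniform symbols. By Lemma~\ref{lem:step}, hybrids $i$ and $i+1$ differ by at most $\delta/(2r)+w2^{2m+1-N}\le\delta/r$.
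\end{proof}

Iterating this gives Armoni's generator \cite{Arm98}.

\begin{lemma}\label{lem:prg}
Suppose $b\ge\max\{m,\log w,t\}$ and $t\ge\max\{1,\log(rb)\}$. Then $\cL_{(r,m,w)}$ has a $2^{-t}$-PRG with seed length $O\bigl(b+b\log r/\log(2+b/t)\bigr)$.
\end{lemma}
\begin{proof}
Let $C$ be a large absolute constant, and suppose the symbols have at most $4Cb$ bits. Lemma~\ref{lem:alphabet} with $\delta=2^{-2t}$ spends $O(b)$ seed bits and leaves symbols of $O(t+\log C)\le Ct$ bits. Group $\lceil2+b/t\rceil\le4b/t$ consecutive symbols into one, so that the symbols again have at most $4Cb$ bits.

Repeat until one symbol is left, and choose it uniformly. There are at most $\lceil\log r/\log(2+b/t)\rceil\le r$ rounds, so the error is at most $r2^{-2t}\le2^{-t}$.
\end{proof}

Taking $r=n$, $b=2s$ and $t=2\ell$ gives an $\eps$-PRG with seed length $O(\Lambda_P)$.

\subsection{Length reduction.}

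The next lemma extends the error reduction of \cite{AKMPSV20,CDRST21,PV21} to leakage width. Its proof is in Appendix~\ref{app:length}.

\begin{lemma}[Length reduction]\label{lem:length}
Let $\lambda\le1/8$ and $k\ge1$. Suppose $\cL_{(r,m,w/\lambda^k)}$ has a $\lambda$-PRG with seed length $d$. Then there is a $(\log K,K,3(4r\lambda)^k)$-reduction from $\cL_{(r,m,w)}$ to $\cL_{(k,d+m,w)}$ with $K\le(4r)^k$.
\end{lemma}

\begin{corollary}\label{cor:first}
There is a $(\log K_0,K_0,\eps/2)$-reduction from $\cL_{(n,1,w)}$ to $\cL_{(k_0,m_0,w)}$, where $k_0=\lceil2\ell/\log n\rceil$, $m_0=O(\Lambda_H)$ and $K_0=2^{O(\ell)}$.
\end{corollary}
\begin{proof}
Take $\lambda=n^{-3}$. Then $w/\lambda^{k_0}=2^{O(s)}$, so Lemma~\ref{lem:prg} supplies the required PRG with seed length $O(\Lambda_H)$. The error is at most $3n^{-k_0}\le3\cdot2^{-2\ell}\le\eps/2$.
\end{proof}

\subsection{The WPRG.}

We alternate the two reductions, following Cheng and Wu \cite{CW26}. Put
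\[
t=\lceil2\ell+\log(2K_0/\eps)\rceil=\Theta(\ell),\qquad b=s+t=\Theta(s).
\]
By Corollary~\ref{cor:first}, it suffices to give a $2^{-t}$-WPRG for $\cL_{(k_0,m_0,w)}$. Note that $k_0\le t$. Every step below has error at most $2^{-3t}$.

First apply Lemma~\ref{lem:alphabet}. This costs $O(\Lambda_H)$ bits and leaves symbols of $O(t)$ bits. Then, while the current length $r$ exceeds $\max\{4,b/t\}$, perform the following round.
\begin{enumerate}
\item Apply Lemma~\ref{lem:length} with
\[
k=\lceil\sqrt r\rceil,\qquad \lambda=2^{-\tau},\qquad \tau=(3t+2)/k+3\log b .
\]
Since $r\le t\le b$, the error is at most $2^{-3t}$. Also $k\tau=O(b)$ and $b/\tau=\Omega(\sqrt r)$. So $w/\lambda^k=2^{O(b)}$, and Lemma~\ref{lem:prg} supplies the required PRG with seed length $O(b)$.
\item Apply Lemma~\ref{lem:alphabet}. This costs $O(b)$ bits and returns the symbols to $O(t)$ bits.
\end{enumerate}
Once $r\le\max\{4,b/t\}$, Lemma~\ref{lem:prg} fools the remaining programs with error $2^{-3t}$ using $O(b)$ bits.

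A round replaces $r\ge5$ by $\lceil\sqrt r\rceil\le r^{0.7}$. So the number of rounds is
\[
O\left(1+\log\frac{\log(2+s)}{\log(2+s/\ell)}\right),
\]
and it is also $O(\log\log t)$. The logarithms of the weight bounds of the rounds sum to $O(\sqrt t\log t\log\log t)\le t$. Hence the total error is $O(\log\log t)\cdot2^t\cdot2^{-3t}\le2^{-t}$. Each round costs $O(s)$ bits, so the total seed length is $O(\Lambda_W)$.

\subsection{The HSG.}

As in \cite{HZ20}, we reuse a single source. The seed also guesses the precision needed at each step, in the spirit of \cite{LLSZ97}.

Suppose $\E f\ge\eps$. By Corollary~\ref{cor:first}, some reduced program has mean at least $\theta=\eps/(2K_0)$. The seed names this program using $O(\ell)$ bits. Write $k=k_0$ for its length.

We define sets $S_j\subseteq V_j$ from the last layer backwards. Write $\pi_j=\Pr[v_j\in S_j]$ under a uniform input. Let $S_k$ be the set of states with positive output, so $\pi_k\ge\theta$. Given $S_j$, for each integer $a\ge0$ let $W_a$ be the set of states in $V_{j-1}$ that move into $S_j$, on a uniform symbol, with probability in $(2^{-a-1},2^{-a}]$. Then
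\[
\pi_j\le\sum_{a\ge0}2^{-a}\Pr[v_{j-1}\in W_a].
\]
Since $\sum_a2^{-a/2}<4$, some $a_j$ has $\Pr[v_{j-1}\in W_{a_j}]\ge2^{a_j/2}\pi_j/4$. Set $S_{j-1}=W_{a_j}$. Multiplying these inequalities gives $1\ge\pi_0\ge\theta4^{-k}2^{\sum_ja_j/2}$. So
\[
\sum_ja_j\le T:=2\log(1/\theta)+4k=O(\ell),\qquad \pi_0\ge2^{-T}.
\]

The seed lists $a_1,\dots,a_k$ in unary. It also contains $z\in\bits^N$ and strings $y_1,\dots,y_k$. The $j$-th symbol is $\Ext_j(z,y_j)$, where $\Ext_j$ has error $2^{-a_j-2}$.

Let $\alpha_j$ be the probability, over uniform $z,y_1,\dots,y_k$ and the program's coins, that $v_0\in S_0,\dots,v_j\in S_j$. Then $\alpha_0=\pi_0$. With $\gamma=w2^{2m_0+1-N}$, Lemma~\ref{lem:step} gives $\alpha_j\ge2^{-a_j-2}(\alpha_{j-1}-\gamma)$. Hence
\[
\alpha_k\ge2^{-2T-2k}-k\gamma,
\]
which is positive for a suitable $N=2m_0+O(s)$. So some seed gives a positive output. The strings $y_j$ have total length $O(T+k\log N)=O(\ell)$, and the whole seed has length $O(\Lambda_H)$. This completes the proof of Theorem~\ref{thm:main}.

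\appendix

\section{A proof for Lemma~\ref{lem:length}.}\label{app:length}

Let $U$ be the uniform distribution on one symbol. Let $G_j$ be the distribution of the first $j$ symbols of the PRG, with $G_0$ the empty string. For $j\ge1$ define the signed measure $D_j=G_{j-1}\otimes U-G_j$. Telescoping gives
\[
U^{\otimes j}=G_j+\sum_{i=1}^jD_i\otimes U^{\otimes(j-i)} .
\]
Applying this identity $k$ times yields
\begin{equation}\label{eq:expand}
U^{\otimes r}=\sum_{h=0}^{k-1}\ \sum_{j_1,\dots,j_h}D_{j_1}\otimes\dots\otimes D_{j_h}\otimes G_{r-\sum_ij_i}
+\sum_{j_1,\dots,j_k}D_{j_1}\otimes\dots\otimes D_{j_k}\otimes U^{\otimes(r-\sum_ij_i)},
\end{equation}
where the $j_i$ range over positive integers with sum at most $r$.

Expand each $D_j$ in the double sum into its two terms. We obtain at most $(2r)^k$ product distributions with signs $\pm1$. Each has at most $k$ independent blocks, and each block is a function of one PRG seed and one uniform symbol. Pad the list with terms of sign $0$ until its size is a power of two $K\le(4r)^k$, and multiply the signs by $K$. This is the reduction. Its error is the value of the program on the last sum in \eqref{eq:expand}, which has at most $r^k$ terms. We show that each contributes at most $3(4\lambda)^k$.

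For a signed measure $\mu$ on $j$ symbols and a function $g:V_{i+j}\to\mathbb R$, define $\mu g:V_i\to\mathbb R$ by
\[
(\mu g)(v)=\sum_y\mu(y)\,\E[g(v_{i+j})\mid v_i=v,\ \text{the next $j$ symbols are }y].
\]
Put $\eta=\lambda^k$. We claim that for $|g|\le1$ and every prefix $x$ of length $i$,
\begin{equation}\label{eq:tail}
\Pr\bigl[\,|(D_jg)(v_i)|>4\lambda\mid x\,\bigr]\le2\eta .
\end{equation}
Suppose the event $(D_jg)(v_i)>4\lambda$ had probability at least $\eta$. Start the program at layer $i$ conditioned on this event. By Lemma~\ref{lem:basic}(2) it has leakage width at most $w/\eta$. So the PRG fools it with output $g$ after $j$ steps, and also with output $Ug$ after $j-1$ steps. Both outputs lie in $[-1,1]$. Thus the expectations of $g$ under $G_j$ and under $G_{j-1}\otimes U$ are both within $2\lambda$ of its expectation under $U^{\otimes j}$. The conditional mean of $D_jg$ is therefore at most $4\lambda$, a contradiction. The same argument applies to $-g$, which proves \eqref{eq:tail}.

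Let $e_h$ be the supremum of $|\E[(D_{j_1}\cdots D_{j_h}g)(v_0)]|$ over all $j_1,\dots,j_h$ and all $|g|\le1$. Then $e_0\le1$. Write $D_{j_h}g=g'+g''$, where $g'$ keeps the values of absolute value at most $4\lambda$ and $g''$ keeps the rest.

The part $g'$ contributes at most $4\lambda e_{h-1}$. We have $|g''|\le2$, so by \eqref{eq:tail} the expectation of $|g''|$ after any fixed prefix is at most $4\eta$. The measure $D_{j_1}\otimes\dots\otimes D_{j_{h-1}}$ has mass at most $2^{h-1}$. Hence
\[
e_h\le4\lambda e_{h-1}+2^{h+1}\eta .
\]
Since $4\lambda\le1/2$, induction gives $e_h\le(4\lambda)^h+2^{h+2}\eta$. In particular $e_k\le3(4\lambda)^k$. Taking $g$ to be the expected output under a uniform suffix bounds each term of the last sum in \eqref{eq:expand}, as required. \qed

\end{document}
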